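\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\fin}{\hfill$\Box$\medskip}

\title{Compatible families of Galois representations via the transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dieulefait deduced from Taylor's potential modularity theorem that an odd irreducible two-dimensional Galois representation, crystalline of small weight, belongs to a strictly compatible family. We give a simpler proof from the same automorphic input, with no Brauer induction and no virtual representations. Each member of the family is defined one matrix at a time, and a short computation with the transfer shows that it is a homomorphism. Its local properties can be read off from the definition. We also recover Dieulefait's two theorems on Barsotti-Tate representations.
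\end{abstract}

\section{Construction of the families}

Our purpose is to give a simpler proof of the following result, Theorem 1.1 of [D1]:

\begin{teo}\label{teo:fam}
Let $w$ be an odd positive integer, $q\geq 2w+1$ a prime, and $S$ a finite set of primes. Let $\sigma:G_\Q\to\GL_2(\Qb_q)$ be continuous, odd, irreducible, unramified outside $S\cup\{q\}$, and crystalline at $q$ with Hodge-Tate weights $\{0,w\}$. Then $\sigma$ belongs to a strictly compatible family $\{\sigma_\lambda\}$ of odd irreducible representations of $G_\Q$. For every prime $\ell$ and every $\lambda\mid\ell$, the member $\sigma_\lambda$ is unramified outside $S\cup\{\ell\}$, has Hodge-Tate weights $\{0,w\}$, and is crystalline at $\ell$ if $\ell\notin S$.
\end{teo}

The cyclotomic character $\chi$ has weight $1$. We index families by the embeddings $\lambda:\Qb\to\Qb_\ell$, for all primes $\ell$, and write $\lambda\mid\ell$. Let $K$ be a number field. A family of continuous representations $r_\lambda:G_K\to\GL_2(\Qb_\ell)$, de Rham above $\ell$, is {\it strictly compatible} if for each finite place $v$ of $K$ there is a Weil-Deligne representation $W_v$ over $\Qb$ with
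$$\mathrm{WD}(r_\lambda|_{D_v})^{\text{F-ss}}\cong\lambda(W_v)\qquad\text{for all }\lambda .$$
Here $D_v$ is a decomposition group. We require that almost all $W_v$ be unramified, and that their isomorphism classes be fixed by $\Gal(\Qb/E)$ for a single number field $E$. The places $v\mid\ell$ are included, which is more than [D1] asks. Thus $W_v$ is unramified exactly when $r_\lambda$ is unramified at $v$ (if $v\nmid\ell$) or crystalline at $v$ (if $v\mid\ell$).

\medskip
Remark: Potential modularity gives a family over a totally real Galois field $F$, and the problem is to descend it to $\Q$. The established solution writes the trivial character of $\Gal(F/\Q)$, by Brauer's theorem, as an integral combination of characters induced from solvable subgroups. It forms the corresponding combination of induced $\lambda$-adic representations in a Grothendieck group, and expands its norm over double cosets by Mackey's formula. Each term is shown to be independent of $\lambda$, so the virtual representation is a true one, whose local behavior must then be identified. See [D1], [T3], [W2], [BGGT] and, for a current account, [D2]. The theorem also follows from the modularity of $\sigma$, but that rests on Serre's conjecture, whose proof uses this descent (cf.\ [DP]). The proof below contains no induced representation and no Grothendieck group. It needs Schur's lemma, the existence of Sylow subgroups, and the transfer.

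\medskip
Remark: The closest earlier approach known to us is Wintenberger's [W1, \S2.4]. In conductor $1$, he extends the projective representation from $G_F$ to $G_\Q$ by Schur's lemma and lifts it using the Brauer group of $\Q$. This gives compatibility with $\sigma$ over a finite extension. Khare [K, \S2] descends a family by obstruction theory when its reductions are already given over the base. Schur's lemma is also the basis of the usual patching over cyclic extensions (cf.\ [So]). On the group-theoretic side, testing extendibility on Sylow subgroups is classical [I, Cor.\ 11.31], and our transfer computation is modelled on the one that extends a character from a Sylow subgroup [Se, \S7.4]. We have not seen lemma \ref{lem:tr}, or this use of the transfer, elsewhere.

\medskip
We use three published results, on which the established proof also rests. All Hilbert modular forms below are cuspidal eigenforms of parallel weight $w+1$.

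\begin{itemize}
\item[(A)] {\it Hilbert modular families.} To a form $h$ over a totally real field $K$ is attached a strictly compatible family $\{r_{h,\lambda}\}$ of totally odd irreducible representations of $G_K$, with Hodge-Tate weights $\{0,w\}$. See [C], [T1] and, for $v\mid\ell$, [BR], [Sa], [Sk].

\item[(B)] {\it Potential modularity.} For $\sigma$ as in the theorem, there are a finite totally real Galois extension $F/\Q$, a form $h$ over $F$ and an embedding $Q\mid q$ with $\sigma|_{G_F}\cong r_{h,Q}$. This is Taylor's theorem [T2], [T3], in the form recalled in [W1, \S2.3]. References for $q=3$ are given at the end of this section.

\item[(C)] {\it Solvable descent.} If moreover $K\subset F$ and $\Gal(F/K)$ is solvable, then $\sigma|_{G_K}\cong r_{h',Q}$ for a form $h'$ over $K$. This is the standard consequence of cyclic base change [L]; see [BGGT, Lemma 2.2.2].
\end{itemize}

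The passage from solvable subgroups to the whole group is made by the following lemma.

\begin{lem}\label{lem:tr}
A map of groups $\rho:G\to L$ is a homomorphism if it satisfies:
\begin{itemize}
\item[(i)] $\rho(gxg^{-1})=\rho(g)\rho(x)\rho(g)^{-1}$ for all $g,x\in G$;
\item[(ii)] $\rho(x^m)=\rho(x)^m$ for all $x\in G$ and $m\geq1$;
\item[(iii)] $\rho$ is a homomorphism on subgroups $P_1,\dots,P_k$ whose indices in $G$ are finite with greatest common divisor $1$.
\end{itemize}
\end{lem}

Proof: We may assume that $\rho(G)$ generates $L$. Let $Z$ be the center of $L$. By (i), $\rho(g)\rho(h)$ and $\rho(gh)$ act in the same way by conjugation on $\rho(G)$, so $\rho$ is a homomorphism modulo $Z$. Hence
$$\Gamma=\{(g,z\rho(g)) : g\in G,\ z\in Z\}$$
is a subgroup of $G\times L$. Define $s:\Gamma\to Z$ by $s(g,z\rho(g))=z$. By (i), $s$ is a class function. By (ii), $s(\gamma^m)=s(\gamma)^m$. By (iii), $s$ is a homomorphism on the preimage $\Gamma_j$ of $P_j$, which has index $n_j=[G:P_j]$.

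Compose $s|_{\Gamma_j}$ with the transfer $\Gamma\to\Gamma_j^{\rm ab}$ to get a homomorphism $V_j:\Gamma\to Z$. Let the orbits of $\gamma\in\Gamma$ on $\Gamma/\Gamma_j$ have representatives $t_i\Gamma_j$ and lengths $m_i$. The usual formula for the transfer [Se, Ch.\ 7] gives
$$V_j(\gamma)=\prod_i s(t_i^{-1}\gamma^{m_i}t_i)=\prod_i s(\gamma)^{m_i}=s(\gamma)^{n_j}.$$
So every $s^{n_j}$ is a homomorphism, and since $\gcd(n_j)=1$, so is $s$. Its kernel is the graph of $\rho$, which is therefore a subgroup. \fin

Proof of theorem \ref{teo:fam}: Take $F$ and $Q$ from (B), and put $G=G_\Q$, $N=G_F$. Call a subgroup $H\subset G$ {\it admissible} if $H\supset N$ and $H/N$ is solvable. For each such $H$, (C) and (A) give a strictly compatible family $\{r_{H,\lambda}\}$ of irreducible representations of $H$, with $r_{H,Q}\cong\sigma|_H$.

Fix $\lambda$ and write $r_H$ for $r_{H,\lambda}$. If $H$ and $H'$ are admissible, $g\in G$ and $gHg^{-1}\subset H'$, then
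\begin{equation}\label{eq:iso}
r_H\ \cong\ \bigl(x\mapsto r_{H'}(gxg^{-1})\bigr).
\end{equation}
Indeed, restriction and conjugation preserve compatibility, and at $Q$ both sides are isomorphic to $\sigma|_H$. So at $\lambda$ they have the same trace on almost all Frobenius elements, and Cebotarev's theorem applies.

In particular, we may choose bases so that every $r_H$ is {\it equal} to $r_N$ on $N$. By Schur's lemma, two isomorphic representations of $H$ that equal $r_N$ on $N$ are equal, because an intertwining matrix commutes with $r_N(N)$ and is therefore scalar.

For $x\in G$ the group $\langle N,x\rangle$ is admissible, and we define
$$\rho(x)=r_{\langle N,x\rangle}(x).$$
If $x$ lies in an admissible $H$, then $r_H$ restricts to $r_{\langle N,x\rangle}$, by (\ref{eq:iso}) and Schur's lemma. Hence
\begin{equation}\label{eq:res}
\rho|_H=r_H\qquad\text{for every admissible }H.
\end{equation}

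We apply lemma \ref{lem:tr} to $\rho$. Condition (ii) follows from (\ref{eq:res}) for $\langle N,x\rangle$, and (iii) from (\ref{eq:res}) for the preimages of the Sylow subgroups of $G/N$. For (i), fix $g\in G$ and an admissible $H$. By (\ref{eq:res}) for $gHg^{-1}$ and by (\ref{eq:iso}), the map
$$x\longmapsto\rho(g)^{-1}\rho(gxg^{-1})\rho(g)$$
is a representation of $H$ isomorphic to $r_H$. It equals $r_N$ on $N$, because $\rho$ is a homomorphism on $\langle N,g\rangle$. So it equals $r_H=\rho|_H$. The admissible subgroups cover $G$, and (i) follows.

Thus $\sigma_\lambda:=\rho$ is a representation of $G_\Q$. It is continuous, irreducible and odd, since it equals $r_N$ on the open subgroup $N$, which contains the complex conjugations. By (\ref{eq:res}), $\sigma_Q$ and $\sigma$ have the same trace, so $\sigma_Q\cong\sigma$.

Finally, let $p$ be any prime. Local Galois groups are prosolvable, so $H=ND_p$ is admissible. Its fixed field $K$ has a place $v$ with $K_v=\Q_p$ and $D_v=D_p$, and (\ref{eq:res}) says that
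$$\sigma_\lambda|_{D_p}=r_{H,\lambda}|_{D_v}\qquad\text{for all }\lambda .$$
By (A), the family $\{\sigma_\lambda\}$ is therefore strictly compatible with weights $\{0,w\}$. We take $W_p=W_v$, and for $E$ the compositum of the fields of the finitely many families $\{r_{H,\lambda}\}$. Putting $\lambda=Q$ shows that $W_p$ is unramified for all $p\notin S$ (for $p=q$, because $\sigma$ is crystalline). This gives the assertions on ramification and crystallinity. \fin

Remark: The traces of $\sigma_\lambda$ lie in the closure $E_\lambda$ of $\lambda(E)$, and complex conjugation has the distinct rational eigenvalues $\pm1$. So $\sigma_\lambda$ has a model over $E_\lambda$, and the family can be indexed by the finite places of $E$, as in [D1].

\medskip
Remark: The published version of [T3] assumes $q>3$. For $q=3$ we have $w=1$, and (B) is obtained from the literature by the usual division into cases. If $\bar\sigma$ is absolutely irreducible over $\Q(\sqrt{-3})$, then [KW, Theorem 6.1] makes $\bar\sigma$ modular over a totally real Galois field unramified at $3$, and [KW, Theorem 9.7] makes its crystalline weight $2$ lift $\sigma$ modular there.

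Otherwise, $\bar\sigma|_{D_3}$ is not a twist of the induction of a fundamental character of level $2$, since that stays irreducible over $\Q_3(\sqrt{-3})$. By Fontaine-Laffaille theory,
$\sigma|_{I_3}\cong\left(\begin{smallmatrix}\chi&*\\0&1\end{smallmatrix}\right)$,
with diagonal characters distinct modulo $3$. Also $\det\sigma$ is $\chi$ times a character of finite order, and $\bar\sigma$ is either reducible, or dihedral and hence modular. Skinner and Wiles [SW1], [SW2] prove that an odd, irreducible, finitely ramified $\sigma$ with these properties is modular, so (B) holds with $F=\Q$. None of these results depends on theorem \ref{teo:fam}.

\section{Barsotti-Tate representations and abelian varieties}

One admissible subgroup, the preimage of a Sylow $2$-subgroup, is enough for the application to the Fontaine-Mazur conjecture:

\begin{teo}\label{teo:ab}
Let $\sigma$ be as in theorem \ref{teo:fam}, with $w=1$. There is an abelian variety $A/\Q$ such that $M=\End_\Q(A)\otimes\Q$ is a number field of degree $\dim A$, and $\sigma\cong V_q(A)\otimes_{M\otimes\Q_q,\tau}\Qb_q$ for some $\tau:M\to\Qb_q$.
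\end{teo}

Remark: This contains Theorem 2.1 of [D1], which assumes in addition that $\det\sigma=\chi$, that $3\notin S$ if $q\ne3$, and that the squares of the Frobenius traces are integers. There one proves that the $3$-adic member of the family is modular. The extra hypotheses are now known to be unnecessary. The route through Shimura curves, which needs no second modularity argument, is due to Taylor [T2], [T3] and Snowden [Sn, Cor.\ 1.1.2]. We claim no novelty for this section or the next.

\medskip
Proof: Let $K\subset F$ be the fixed field of a Sylow $2$-subgroup of $\Gal(F/\Q)$. By (C), $\sigma|_{G_K}$ is attached to a form of parallel weight $2$. As $[K:\Q]$ is odd, such a representation occurs in $V_q(J)\otimes\Qb_q$, where $J/K$ is the Jacobian of a Shimura curve [C]. By Faltings [Fa], the rational Tate module of an abelian variety over a number field is semisimple, and its commutant is spanned by the endomorphisms of the variety. The Tate module of $\mathrm{Res}_{K/\Q}J$ is induced from that of $J$. So, by Frobenius reciprocity, $\sigma$ occurs in $V=V_q(A)\otimes\Qb_q$ for some $\Q$-simple factor $A$ of $\mathrm{Res}_{K/\Q}J$.

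The algebra $D=\End_\Q(A)\otimes\Q$ is a division algebra, of dimension $d^2$ over its center $M$. Put $U=H_1(A(\mathbb{C}),\Q)$. Then $V=\bigoplus_\tau V_\tau$, where $\tau$ runs over the embeddings $M\to\Qb_q$ and $\dim V_\tau=\dim_M U$. By Faltings, each $V_\tau$ is a sum of $d$ copies of one irreducible representation. Hence $V_\tau\cong\sigma^{\oplus d}$ for some $\tau$, and $\dim_MU=2d$. The two eigenspaces of complex conjugation on $U$ are nonzero $D$-vector spaces, so $\dim_MU\geq2d^2$. Thus $d=1$, $D=M$, $\dim A=[M:\Q]$ and $V_\tau\cong\sigma$. \fin

\section{The case of conductor 1}

Theorem 3.1 of [D1] now follows from Fontaine's work, an idea also used in [W1]:

\begin{teo}
For $q$ odd, no continuous irreducible $\sigma:G_\Q\to\GL_2(\Qb_q)$ is unramified outside $q$ and crystalline at $q$ with weights $\{0,1\}$.
\end{teo}

Proof: The character $\chi^{-1}\det\sigma$ would be unramified everywhere, hence trivial. So $\sigma$ is odd, and theorems \ref{teo:fam} and \ref{teo:ab} apply with $S=\emptyset$. Embed $M$ in $\Qb$ so that $\tau=Q|_M$. The representations $V_\ell(A)\otimes_{M\otimes\Q_\ell,\lambda}\Qb_\ell$ are compatible at the primes of good reduction [R], so by Cebotarev's theorem they are the $\sigma_\lambda$. Hence $V_\ell(A)$ is unramified outside $\ell$, for every $\ell$. By the criterion of N\'eron-Ogg-Shafarevich, $A$ has good reduction everywhere. No nonzero abelian variety over $\Q$ has this property [Fo]. \fin

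\section{Bibliography}
\setlength{\parindent}{0pt}
\setlength{\parskip}{5pt}

[BGGT] Barnet-Lamb, T., Gee, T., Geraghty, D., Taylor, R., {\it Potential automorphy and change of weight}, Ann.\ of Math.\ {\bf 179} (2014)

[BR] Blasius, D., Rogawski, J., {\it Motives for Hilbert modular forms}, Invent.\ Math.\ {\bf 114} (1993)

[C] Carayol, H., {\it Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ {\bf 19} (1986)

[D1] Dieulefait, L., {\it Existence of families of Galois representations and new cases of the Fontaine-Mazur conjecture}, J.\ Reine Angew.\ Math.\ {\bf 577} (2004); we follow the numbering of the arXiv version of April 2003

[D2] Dieulefait, L., {\it A modularity lifting theorem for crystalline representations of multiplicity-free weight}, preprint (2026), arXiv:2612.01949

[DP] Dieulefait, L., Pacetti, A., {\it A simplified proof of Serre's conjecture}, arXiv:2108.07577

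[Fa] Faltings, G., {\it Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent.\ Math.\ {\bf 73} (1983)

[Fo] Fontaine, J.-M., {\it Il n'y a pas de vari\'et\'e ab\'elienne sur $\mathbb{Z}$}, Invent.\ Math.\ {\bf 81} (1985)

[I] Isaacs, I.\ M., {\it Character Theory of Finite Groups}, Academic Press (1976)

[K] Khare, C., {\it Compatible systems of mod $p$ Galois representations II}, arXiv:math/0210390

[KW] Khare, C., Wintenberger, J.-P., {\it Serre's modularity conjecture (II)}, Invent.\ Math.\ {\bf 178} (2009)

[L] Langlands, R., {\it Base Change for $\GL(2)$}, Ann.\ of Math.\ Studies {\bf 96} (1980)

[R] Ribet, K., {\it Galois action on division points of abelian varieties with real multiplications}, Amer.\ J.\ Math.\ {\bf 98} (1976)

[Sa] Saito, T., {\it Hilbert modular forms and $p$-adic Hodge theory}, Compos.\ Math.\ {\bf 145} (2009)

[Se] Serre, J.-P., {\it Groupes finis}, arXiv:math/0503154; expanded as {\it Finite Groups: An Introduction}, International Press (2016)

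[Sk] Skinner, C., {\it A note on the $p$-adic Galois representations attached to Hilbert modular forms}, Doc.\ Math.\ {\bf 14} (2009)

[SW1] Skinner, C., Wiles, A., {\it Residually reducible representations and modular forms}, Publ.\ Math.\ IH\'ES {\bf 89} (1999)

[SW2] Skinner, C., Wiles, A., {\it Nearly ordinary deformations of irreducible residual representations}, Ann.\ Fac.\ Sci.\ Toulouse Math.\ {\bf 10} (2001)

[Sn] Snowden, A., {\it On two dimensional weight two odd representations of totally real fields}, preprint (2009), arXiv:0905.4266

[So] Sorensen, C., {\it A patching lemma}, in Shimura Varieties, London Math.\ Soc.\ Lecture Note Ser.\ {\bf 457} (2020)

[T1] Taylor, R., {\it On Galois representations associated to Hilbert modular forms}, Invent.\ Math.\ {\bf 98} (1989); part II in Elliptic Curves, Modular Forms and Fermat's Last Theorem, International Press (1995)

[T2] Taylor, R., {\it Remarks on a conjecture of Fontaine and Mazur}, J.\ Inst.\ Math.\ Jussieu {\bf 1} (2002)

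[T3] Taylor, R., {\it On the meromorphic continuation of degree two $L$-functions}, Doc.\ Math., Extra Vol.\ Coates (2006)

[W1] Wintenberger, J.-P., {\it Sur les repr\'esentations $p$-adiques g\'eom\'etriques de conducteur $1$ et de dimension $2$ de $G_\Q$}, preprint (2004), arXiv:math/0406576

[W2] Wintenberger, J.-P., {\it On $p$-adic geometric representations of $G_\Q$}, Doc.\ Math., Extra Vol.\ Coates (2006)

\end{document}
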